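\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{Heat dynamics of Fisher-KPP fronts beyond the logarithmic shift:}\\
\textbf{sharp rate and expansion to all orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fisher-KPP equation in $\RR\times\RR^d$ with steep front-like data, for instance data lying between two Heaviside functions. For $d=1$, Roquejoffre and Roussier-Michon showed that, once Bramson's shift is removed, the front stays within $\e$ of the logarithm of a solution of the heat equation, which depends on $\e$. We prove in every dimension that a single solution of the heat equation does the job, with an error of exact order $t^{-1/2}$, and that every such solution bounded between two positive constants occurs. We compute the term of order $t^{-1/2}$: it is the Ebert--van Saarloos correction plus a nonlocal term, quadratic in the curvature of the front. We then expand the solution to all orders, uniformly in the whole space, and give a necessary and sufficient condition for convergence to a single wave.
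\end{abstract}

\section{Introduction}

This paper describes, to all orders as $t\to+\infty$, the front-like solutions of
\begin{equation}\label{KPP}
\partial_tu=\partial_{xx}u+\Delta u+f(u),\qquad t>0,\ (x,y)\in\RR\times\RR^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $d\geq1$, and $\Delta$ and $\nabla$ always act on $y$ only. The function $f\in C^\infty([0,1])$ satisfies
\[
f(0)=f(1)=0,\qquad f>0\ \text{ on }(0,1),\qquad f'<f'(0)=1\ \text{ on }(0,1],\qquad f'(1)<0,
\]
the model case being $f(u)=u-u^2$. The datum $u_0$ is measurable, takes values in $[0,1]$, and satisfies
\begin{align}
&u_0(x,y)\leq C_n(1+x_+)^{-n}e^{-x}\quad\text{for every }n\in\NN,\label{H1}\\
&\inf_{x\leq0,\ y\in\RR^d}\ \int_{B_R(x,y)}u_0>0\quad\text{for some }R>0.\label{H2}
\end{align}
Both conditions hold if $\one_{x<x_2}\leq u_0\leq\one_{x<x_1}$. Condition \eqref{H2} is necessary for the uniform statements below. Indeed, if it fails, comparison with the linearised equation gives $\inf_{x\leq0,y}u(t,x,y)=0$ for all $t$.

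We write $U$ for the travelling wave of minimal speed, normalised by
\[
U''+2U'+f(U)=0,\qquad U(-\infty)=1,\qquad U(x)\sim xe^{-x}\ \text{ as }x\to+\infty .
\]

\subsection{The one-dimensional equation: related works}

When $u_0$ does not depend on $y$, convergence in shape to $U$ goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. The position of the front was found by Bramson \cite{Br}, and we will use his result in the following form.

\begin{thm}[Bramson]\label{thmB}
Let $u_0=u_0(x)\in[0,1]$ satisfy $\liminf_{x\to-\infty}u_0>0$ and $u_0=O(x^{-3}e^{-x})$ at $+\infty$. Then there is $x_\infty$ such that $u(t,x+2t-\frac32\ln t)\to U(x-x_\infty)$ as $t\to+\infty$, uniformly in $x$.
\end{thm}

PDE proofs for step-like data are given in \cite{HNRR,NRR1}. Ebert and van Saarloos \cite{ES} predicted that the next term in the position is $-3\sqrt{\pi/t}$ whatever the steep datum, and this was proved in \cite{NRR2}. Berestycki, Brunet and Derrida \cite{BBD} derived the following term, of order $(\ln t)/t$, from an exact relation between the datum and the front. Graham \cite{Gr} established that term and described the higher ones.

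\subsection{Question and results}

Let $P_t=e^{t\Delta}$ be the heat semigroup of $\RR^d$. We call $a(t,y)$ \emph{admissible} if $a=P_ta_0$ with $a_0\in L^\infty(\RR^d)$ and $\inf a_0>0$.

Our starting point is the work of Roquejoffre and Roussier-Michon \cite{RR}. They take $d=1$, $f(u)=u-u^2$ and $u_0$ between two Heaviside functions. They prove that for each $\e>0$ there are a time $T_\e$ and a solution $a^\e$ of the heat equation such that
\begin{equation}\label{RR}
u=U\Big(x-2t+\frac32\ln t-\ln\big(a^\e(t,y)+O(\e)\big)\Big)+O(t^{-1/2})\qquad\text{for }t\geq T_\e .
\end{equation}
They give examples where the shift converges and an example where it does not. They also ask whether an asymptotic expansion exists beyond this order, at least locally in $y$. Formula \eqref{RR} leaves open whether one function $a$ can serve for all $\e$, at what rate, and which $a$ can occur. We answer all of these questions.

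We write $\tO(t^{-m})$ for a quantity bounded for $t\geq1$ by $Ct^{-m}(1+\ln t)^p$, for some $C$ and $p$. All remainders are uniform in the space variables. For an admissible $a$, set
\begin{equation}\label{ca}
q_a=a\,|\nabla^2\ln a|^2,\qquad
c_a(t)=\frac4{\sqrt\pi}\int_0^\infty\sqrt s\,\Big(\sqrt{(1-s/t)_+}\;P_{t-s}-P_t\Big)q_a(s)\,ds,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm. We have $q_a(s)\leq Cs^{-2}$, and the operator in brackets has norm at most $C\min(s/t,1)$ on $L^\infty$. Hence $c_a=O(t^{-1/2})$.

\begin{thm}\label{thm1}
Assume \eqref{H1} and \eqref{H2}. There is an admissible function $a$ such that
\begin{equation}\label{main}
u(t,x,y)=U\Big(x-2t+\frac32\ln t-\ln a(t,y)+\frac{3\sqrt\pi}{\sqrt t}-\frac{c_a(t,y)}{a(t,y)}\Big)+\tO\Big(\frac1t\Big).
\end{equation}
In particular,
\begin{equation}\label{main0}
u(t,x,y)=U\Big(x-2t+\frac32\ln t-\ln a(t,y)\Big)+O(t^{-1/2}).
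\end{equation}
There is no datum $u_0$ and no admissible $a$ for which \eqref{main0} holds with $o(t^{-1/2})$.
\end{thm}

Thus \eqref{RR} holds with $\e=0$. The term $c_a/a$ vanishes for planar fronts, but in general it has the same size as the Ebert--van Saarloos term.

To go further, we define the position $X$ of the front by
\begin{equation}\label{AX}
A(t,y)=t^{3/2}\int_\RR e^{x-2t}\big(u-f(u)\big)dx,\qquad X(t,y)=2t-\frac32\ln t+\ln A(t,y),
\end{equation}
and we introduce the bounded function
\begin{equation}\label{b}
b(y)=\frac1{2\sqrt\pi}\Big(\int_\RR xe^xu_0\,dx-\int_0^\infty\!\!\int_\RR(x-2t)e^{x-2t}\big(u-f(u)\big)dx\,dt\Big).
\end{equation}

\begin{thm}\label{thm2}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item For every $L\geq0$,
\[
u=U(x-X)+\sum_{l=1}^L\Phi_l(t,x-X,y)+O(t^{-L-1}).
\]
Each $\Phi_l=O(t^{-l})$ is a finite sum of products of a monomial in the derivatives of $X-2t$ with a function of $x-X$ that does not depend on $u_0$.
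\item There are functions $A_k=\tO(t^{-k/2})$, with $A_0=P_{t+T}b$ for some $T>0$, such that for every $k\geq0$
\[
A=A_0+A_1+\dots+A_k+\tO\big(t^{-(k+1)/2}\big).
\]
For $k\geq1$ they are given by
\[
A_k=N_k[A_0,\dots,A_{k-1}]+\begin{cases}0&\text{if $k$ is odd,}\\[1mm] t^{-j}\sum_{l=0}^j(t\Delta)^lP_tb_{j,l}&\text{if }k=2j.\end{cases}
\]
Here $N_k$ is the explicit operator \eqref{Nk}, which does not depend on $u_0$, and $b_{j,l}\in L^\infty(\RR^d)$.
\end{enumerate}
\end{thm}

So the datum enters the expansion only through bounded functions of $y$, and new ones appear only at integer powers of $1/t$. The functions $a$ and $A_0$ differ by a solution of the heat equation of size $\tO(t^{-1/2})$. We have not tried to optimise the powers of $\ln t$.

The next result is the converse of Theorem \ref{thm1}: every large time behaviour of the heat equation is reproduced by \eqref{KPP}.

\begin{thm}\label{thm3}
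For every admissible $a$ there is a smooth bounded function $\gamma$ such that the solution with datum $\one_{x<\gamma(y)}$ satisfies \eqref{main} with this $a$.
\end{thm}

Finally, we turn to the convergence of the shift.

\begin{thm}\label{thm4}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item Let $y\in\RR^d$. The shift $X(t,y)-2t+\frac32\ln t$ converges as $t\to+\infty$ if and only if the mean of $b$ over $B_R(y)$ has a limit $\ell$ as $R\to+\infty$. Its limit is then $\ln\ell$. One convergence is uniform in $y$ if and only if the other is.
\item The Ebert--van Saarloos law
\[
X=2t-\frac32\ln t+\ln h-3\sqrt{\pi/t}+o(t^{-1/2})
\]
holds uniformly in $y$ for some admissible $h$ if and only if $\sqrt t\,\|\nabla X(t)\|_\infty\to0$.
\item Let $d=1$ and $u_0(x,y)=u_0^\pm(x)$ for $\pm y\geq y_0>0$. Let $\ln a_\pm$ be the limiting shifts of the one-dimensional solutions issued from $u_0^\pm$, and set
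\[
\omega(\eta)=a_-+\frac{a_+-a_-}{\sqrt{4\pi}}\int_{-\infty}^\eta e^{-r^2/4}dr,\qquad J=\int_\RR\omega\,|(\ln\omega)''|^2d\eta .
\]
Then
\[
X=2t-\frac32\ln t+\ln\omega\Big(\frac y{\sqrt t}\Big)+\frac{2J}\pi\,\frac{e^{-y^2/4t}}{\omega(y/\sqrt t)}\,\frac{\ln t}{\sqrt t}+O(t^{-1/2}).
\]
\end{enumerate}
\end{thm}

In item 3, the convergence of the shift to $\ln\frac{a_++a_-}2$ for bounded $y$ is due to \cite{RR}. If $a_+\neq a_-$, then $J>0$. The limit is then approached from above at the rate $(\ln t)/\sqrt t$, whereas in dimension one it is approached from below at the rate $1/\sqrt t$.

\subsection{Other multi-dimensional configurations}

Compactly supported data are not covered here. For them, the speed was found by Aronson and Weinberger \cite{AW}, the position up to $O(1)$ by G\"artner \cite{Ga} (see also \cite{Du}), and the position up to $o(1)$ by Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. Unbounded initial supports are discussed by Hamel and Rossi \cite{HR}.

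For monostable equations with data whose tail is that of a modulated travelling wave, which \eqref{H1} excludes, see Kiyono \cite{Ki} and the references there. The transverse modulation of bistable fronts is studied in \cite{RRb,MN}, and that of fronts in systems in \cite{dRvW}.

\section{Equations, notation, strategy and plan}\label{s2}

We make two changes of unknown.
\begin{enumerate}
\item We replace $x$ by $x+2t$ and keep the name $u$. From now on
\[
\partial_tu=\partial_{xx}u+\Delta u+2\partial_xu+f(u).
\]
The front is near $z=0$, where $z=x+\frac32\ln t$.
\item We set $v=e^xu$, $g(s)=s-f(s)$ and $\cD=\partial_t-\Delta$. Then
\begin{equation}\label{v}
\cD v-\partial_{xx}v=-F,\qquad F=e^xg(u),\qquad 0\leq F\leq v\leq e^x .
\end{equation}
\end{enumerate}
The function $g$ is increasing, with $g(0)=g'(0)=0$ and $g'(1)>1$. Since $(e^xU)''=e^xg(U)$, the function $e^xU$ is increasing and
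\begin{equation}\label{norm}
\int_\RR e^xg(U)\,dx=1 .
\end{equation}
We will work with
\[
\varphi_n=t^{3/2}\int_\RR x^nF\,dx,\qquad A=\varphi_0,\qquad \sigma=X-2t=\ln A-\tfrac32\ln t,\qquad\rho(z)=(1+z_+)e^{-z_+}.
\]

For $\beta=(j,\alpha)\in\NN\times\NN^d$, let $\partial^\beta=\partial_t^j\partial_y^\alpha$, and call $[\beta]=j+|\alpha|/2$ its \emph{weight}. Let $\Sigma^m$ be the space of smooth functions $\psi$ on $[1,\infty)\times\RR^d$ such that $\partial^\beta\psi=\tO(t^{m-[\beta]})$ for all $\beta$. Let $\cH_j\subset\Sigma^{-j}$ be the space of the functions
\[
t^{-j}\sum_{l=0}^j(t\Delta)^lP_tb_l,\qquad b_l\in L^\infty(\RR^d).
\]
Both $\Delta$ and multiplication by $1/t$ map $\cH_j$ into $\cH_{j+1}$. We will use two elementary facts.
\begin{itemize}
\item[(a)] On $L^\infty$ we have $\|\partial^\beta P_t\|\leq Ct^{-[\beta]}$, hence $\|P_{t-s}-P_t\|\leq Cs/t$ for $0\leq s\leq t$. If $h=P_th_0$ with $h_0\in L^\infty$, and $h=\tO(t^{-m})$, then $h\in\Sigma^{-m}$.
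\item[(b)] If $\psi\in\Sigma^0$ and $\psi=\tO(t^{-2m})$, then $\psi\in\Sigma^{-m}$. To see this, rescale $[t,2t]\times B_{\sqrt t}(y)$ to unit size and use $\|\psi\|_{C^n}^2\leq C\|\psi\|_{C^0}\|\psi\|_{C^{2n}}$.
\end{itemize}
We fix a smooth function $\chi(t)\in[0,1]$, equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. In Sections \ref{s3}--\ref{s5}, the constants depend on $u_0$ only through the constants in \eqref{H1} and \eqref{H2}.

\medskip
The proof in \cite{RR} restarts the equation at time $\e^{-2}$ and encloses $u$ between a sub- and a supersolution. The gap between them never closes, which is the origin of $\e$ in \eqref{RR}. We derive instead a closed equation for $A$.

In Section \ref{s3} we show that $u$ varies slowly in $(t,y)$, so that its profile, and hence every moment $\varphi_n$, is determined by $A$ to all orders. In Section \ref{s4} we use the fact that $v$ vanishes behind the front to get a linear relation between the $\varphi_n$, involving half-integer powers of $\cD$. This relation is a multi-dimensional, real-variable version of the identity in \cite{BBD}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s5}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{s6}.

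\section{Control of the solution by the position of its front}\label{s3}

\subsection{The basic estimates}

\begin{lm}\label{apriori}
We have $u\leq C\rho(z)$ for $t\geq\frac12$, and $C^{-1}\leq A\leq C$ for $t\geq1$. For each $\theta<1$ there are $z_0$ and $T$ such that $u\geq\theta$ when $z\leq-z_0$ and $t\geq T$. Finally, $v\leq C_n(1+|x|)^{-n}$ for $t\leq2$ and every $n$.
\end{lm}

\begin{proof}
By \eqref{H2}, $u(\frac12,\cdot)\geq\eta\one_{x\leq-1}$ for some $\eta>0$. The comparison principle and Theorem \ref{thmB} give the lower bound by $\theta$. They also give $u\geq c>0$ for $z\leq0$ and $t\geq1$, whence $A\geq C^{-1}$.

Let $\bar u$ be the one-dimensional solution issued from $\bar u_0=\min(1,C_3(1+x_+)^{-3}e^{-x})$, with $C_3\geq1$, so that $u\leq\bar u$. Where $\bar u_0<1$, the function $e^x\bar u_0$ decreases to $0$, whereas $e^xU$ increases. So, for any $s$, $\bar u_0-U(\cdot-s)$ changes sign exactly once, from $+$ to $-$. By the classical argument of \cite{KPP} (see also \cite[Section 3]{Br}), $\bar u(t,\cdot)-U(\cdot-s)$ is then nonpositive to the right of any point where it is negative.

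By Theorem \ref{thmB}, $\bar u\leq1-c$ at $z=0$ for all $t\geq\frac12$. If $U(-s_0)>1-c$, it follows that $\bar u\leq U(z-s_0)$ for $z\geq0$. This gives $u\leq C\rho(z)$, and $A\leq C$ because $g(u)\leq Cu^2$. The last assertion follows from \eqref{H1}, since $v$ is a subsolution of the heat equation.
\end{proof}

The next proof uses a barrier on a strip narrow enough for its Dirichlet eigenvalue to beat a given power of $t$. This device comes from \cite{NRR1,RR}, where the width is $t^\delta$. Taking the width $c\sqrt t$ avoids any loss.

\begin{prop}\label{slow}
For every $\beta$, the function $\partial^\beta u$ and each of its derivatives in $(t,x,y)$ are bounded by $Ct^{-[\beta]}\rho(z)$ for $t\geq1$.
\end{prop}

\begin{proof}
For $\beta=0$, this follows from Lemma \ref{apriori} and interior Schauder estimates on unit cylinders. We argue by induction on the number of derivatives in $\partial^\beta$. Set $m=\frac32+[\beta]$ and $W=\partial^\beta v$.

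Choose $\delta>0$, $z_0$ and $T$ such that $g'(u)\geq1+\delta$ when $r:=z+z_0\leq0$ and $t\geq T$. We will increase $T$ as needed. We have
\[
\mathcal PW:=\cD W-\partial_{xx}W+g'(u)W=S,
\]
where $S$ is a sum of terms $-e^xg^{(l)}(u)\,\partial^{\beta_1}u\cdots\partial^{\beta_l}u$ with $l\geq2$, $\beta_i\neq0$ and $\sum\beta_i=\beta$. By the induction hypothesis, $|S|\leq Ct^{-m}\min(e^r,e^{-r/2})$. Let $c=(6m)^{-1/2}$.

\emph{The region $r\geq c\sqrt t$.} Consider the parabolic cylinder of radius $c\sqrt t/2$ with top centre at a point of this region. On it, $v\leq Ct^{-3/2}r$. By the case $\beta=0$, $F$ and all its derivatives are smaller there than any power of $t$. Interior estimates for \eqref{v} give $|W|\leq Ct^{-m}r$.

\emph{The region $r\leq c\sqrt t$.} Set
\[
\overline W=t^{-m}\Big(w(r)-\frac{mr_+^3}t\Big),\qquad w(r)=\begin{cases}e^r,&r\leq0,\\ 2+r/2-e^{-r/2},&r\geq0.\end{cases}
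\]
The function $w$ is $C^{1,1}$. For $r\geq0$ it satisfies $w'\geq\frac12$ and $1+\frac r2\leq w\leq1+r$.

For $0\leq r\leq c\sqrt t$, our choice of $c$ gives $\partial_r\overline W\geq0$ and $\overline W\geq t^{-m}(1+r/3)$. Since $\partial_tr>0$ and $g'\geq0$, we get there, for $t\geq T$,
\[
t^m\mathcal P\overline W\geq\frac14e^{-r/2}+\frac mt(6r-w)\geq\frac14e^{-r/2}+\frac mt(5r-1)\geq\frac18e^{-r/2}.
\]
For $r<0$ and $t\geq T$,
\[
t^m\mathcal P\overline W=e^r\Big(g'(u)-1-\frac{[\beta]}t\Big)\geq\frac\delta2e^r.
\]
So a large multiple of $\overline W$ is a supersolution for $\pm W$. It dominates $|W|$ at $t=T$ by the case $\beta=0$, and at $r=c\sqrt t$ by the previous step. The maximum principle gives $|W|\leq C\overline W$.

In both regions we have obtained $|\partial^\beta u|\leq Ct^{-[\beta]}\rho(z)$. The bounds on the derivatives of $\partial^\beta u$ follow from its equation, by Schauder estimates on unit cylinders. The interval $1\leq t\leq T+1$ is covered by the case $\beta=0$.
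\end{proof}

Since $g(0)=g'(0)=0$, we deduce for $t\geq1$ that
\begin{equation}\label{Fbound}
|\partial^\beta F|\leq Ct^{-3/2-[\beta]}e^{-|z|/2}\leq Ct^{-[\beta]}e^{-|x|/2}.
\end{equation}
Hence $\varphi_n\in\Sigma^0$ and $b\in L^\infty$. Moreover, for $\beta\neq0$, $\partial^\beta A$ and $\partial^\beta\sigma$ are $O(t^{-[\beta]})$, with no logarithm.

\subsection{The profile to all orders}

Let $\cS^m$ be the space of smooth functions $\Psi(t,\zeta,y)$, defined for $t\geq1$, such that for all $i$ and $\beta$ there are $C$ and $p$ with
\[
|\partial_\zeta^i\partial^\beta\Psi|\leq Ct^{m-[\beta]}(1+\zeta_+)^pe^{-\zeta_+}.
\]
By Proposition \ref{slow}, $\Phi(t,\zeta,y)=u(t,\zeta+\sigma(t,y),y)$ belongs to $\cS^0$, with $p=1$ throughout. It satisfies
\begin{equation}\label{Phi}
\partial_{\zeta\zeta}\Phi+2\partial_\zeta\Phi+f(\Phi)=\mathcal E\Phi,\qquad\int_\RR e^\zeta g(\Phi)\,d\zeta=1,
\end{equation}
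where the operator
\[
\mathcal E=\partial_t-(\partial_t\sigma)\partial_\zeta-\sum_{i=1}^d\big(\partial_{y_i}-(\partial_{y_i}\sigma)\partial_\zeta\big)^2
\]
maps $\cS^m$ into $\cS^{m-1}$. For a function $h$ of $\zeta$, set $\|h\|_p=\sup|h|e^{\zeta_+}(1+\zeta_+)^{-p}$.

\begin{lm}\label{ode}
Let $p\geq0$, let $h$ be continuous with $\|h\|_p<\infty$, and let $c\in\RR$. The problem
\[
\Psi''+2\Psi'+f'(U)\Psi=h,\qquad\int_\RR e^\zeta g'(U)\Psi\,d\zeta=c
\]
has a unique bounded solution $\Psi=\mathcal G(h,c)$, and $\|\Psi\|_{p+2}\leq C(\|h\|_p+|c|)$.
\end{lm}

\begin{proof}
For $Y=e^\zeta\Psi$, the equation reads $Y''-g'(U)Y=e^\zeta h$. The function $Y_0=-e^\zeta U'>0$ solves the homogeneous equation. It is comparable to $\zeta$ at $+\infty$, and to $e^{\nu\zeta}$ at $-\infty$, where $\nu=\sqrt{g'(1)}>1$. Any independent homogeneous solution is unbounded at $-\infty$. The particular solution
\[
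Y_0(\zeta)\int_0^\zeta Y_0(r)^{-2}\int_{-\infty}^rY_0(r')e^{r'}h(r')\,dr'\,dr
\]
is bounded by $C\|h\|_pe^\zeta$ for $\zeta\leq0$, and by $C\|h\|_p(1+\zeta)^{p+2}$ for $\zeta\geq0$. Integrating by parts in \eqref{norm} gives $\int g'(U)Y_0=1$. So the constraint determines the multiple of $Y_0$ to be added.
\end{proof}

The operator $\mathcal G$ commutes with $\partial^\beta$, and derivatives in $\zeta$ are controlled by the equation. Hence $\mathcal G(h,c)\in\cS^m$ whenever $h\in\cS^m$ and $\partial^\beta c=O(t^{m-[\beta]})$ for all $\beta$.

Let $Q(\Psi)=f(U+\Psi)-f(U)-f'(U)\Psi$. Define $\Phi_0=U$ and, for $l\geq1$,
\[
\Phi_l=\mathcal G\Big(\mathcal E\Phi_{l-1}-Q_l,\ \int_\RR e^\zeta Q_l\,d\zeta\Big).
\]
Here $Q_l$ is the coefficient of $\lambda^l$ in the formal Taylor expansion of $Q(\lambda\Phi_1+\lambda^2\Phi_2+\cdots)$; it involves only $\Phi_1,\dots,\Phi_{l-1}$. By induction, $\Phi_l\in\cS^{-l}$, and $\Phi_l$ is a finite sum of fixed functions of $\zeta$ times monomials of total weight $l$ in the derivatives of $\sigma$.

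\begin{prop}\label{inner}
For every $L\geq0$ we have $\Phi-\sum_{l=0}^L\Phi_l\in\cS^{-L-1}$.
\end{prop}

\begin{proof}
By \eqref{Phi} and \eqref{norm}, $\Psi=\Phi-U$ satisfies
\begin{equation}\label{fix}
\Psi=\mathcal G\Big(\mathcal E\Phi-Q(\Psi),\ \int_\RR e^\zeta Q(\Psi)\,d\zeta\Big).
\end{equation}
Hence $\|\Psi\|_3\leq C/t+C\|\Psi\|_3^2$.

We claim that $\|\Psi\|_3\to0$ as $t\to+\infty$, uniformly in $y$. Take $t_n\to+\infty$ and any $y_n$; the datum may also vary with $n$. A subsequence of $\Phi(t_n,\cdot,y_n)$ converges in $C^2_{loc}$ to a solution of the wave equation $\Phi''+2\Phi'+f(\Phi)=0$. By Lemma \ref{apriori}, this limit connects $1$ to $0$, so it is a translate of $U$. The constraint in \eqref{Phi} passes to the limit and shows that it is $U$ itself. Lemma \ref{apriori} also controls both tails in the norm $\|\cdot\|_3$, which proves the claim.

Therefore $\|\Psi\|_3\leq C/t$. Interpolating as in (b), with unit intervals in $\zeta$, we get $\Psi\in\cS^{-1/2}$. Then $Q(\Psi)\in\cS^{-1}$, and \eqref{fix} gives $\Psi\in\cS^{-1}$. This is the case $L=0$.

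Assume the result for $L-1$. Then $\mathcal E\Phi-\sum_{l=1}^L\mathcal E\Phi_{l-1}\in\cS^{-L-1}$. Since $Q$ vanishes to second order, Taylor's formula gives $Q(\Psi)-\sum_{l=1}^LQ_l\in\cS^{-L-1}$. This last remainder decays like $e^{-2\zeta_+}$ up to powers of $\zeta_+$, so it can be integrated against $e^\zeta$. Now \eqref{fix} gives the result for $L$.
\end{proof}

This proves Theorem \ref{thm2}(1). We also have
\[
\varphi_n=A\int_\RR(\zeta+\sigma)^ne^\zeta g(\Phi)\,d\zeta,\qquad g(\Phi)=g(U)+g'(U)\Psi-Q(\Psi).
\]
Set $g_0=g(U)$ and $g_l=g'(U)\Phi_l-Q_l$ for $l\geq1$. Then, for every $L$,
\begin{equation}\label{moments}
\varphi_n-\sum_{l=0}^LM_{n,l}[A]\in\Sigma^{-L-1},\qquad M_{n,l}[A]:=A\int_\RR(\zeta+\sigma)^ne^\zeta g_l\,d\zeta .
\end{equation}
Each $M_{n,l}[A]$ is $A$ times a fixed polynomial in $\sigma=\ln A-\frac32\ln t$ and its derivatives, homogeneous of weight $l$. In particular, $M_{1,0}[A]=A(\sigma+\bar\zeta)$ with $\bar\zeta=\int\zeta e^\zeta g(U)\,d\zeta$.

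\section{A closed equation from the diffusive zone}\label{s4}

\subsection{Half-integer powers of the heat operator}

Let $\cK(t)=(\pi t)^{-1/2}P_t$. For a smooth $\psi$ vanishing for $t\leq1$, define
\[
\cD^{-1/2}\psi(t)=\int_0^t\cK(t-s)\psi(s)\,ds,\qquad \cD^{n/2}=\cD^{(n+1)/2}\cD^{-1/2}\quad\text{for odd }n .
\]
These operators commute with $\partial^\beta$. For $n\geq1$, set
\[
\cT_nH=\frac{(-1)^{n+1}}{n!}\,t^{3/2}\,\cD^{n/2}\big(\chi t^{-3/2}H\big).
\]
When $n$ is odd, $\cT_nH$ keeps a memory of early times, which we now isolate. Let $H\in\Sigma^{-m}$ with $m\in\frac12\NN$. For odd $n$ and each integer $0\leq i<m+\frac12$, set
\[
\Lambda_{n,i}H=\frac{(-1)^i}{n!\,i!}\,t^{3/2}\,\cD^{(n+1)/2}\Big(\cK^{(i)}(t)\int_1^\infty s^{i-3/2}\chi(s)H(s)\,ds\Big).
\]
We have $\Lambda_{n,i}H\in\cH_{i+(n-1)/2}$, because $\cD(t^\mu h)=\mu t^{\mu-1}h$ when $\cD h=0$. For instance,
\[
\Lambda_{1,0}H=-\frac1{2\sqrt\pi}P_t\int_1^\infty s^{-3/2}\chi H\,ds .
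\]
For even $n$, set $\Lambda_{n,i}=0$. Finally, let
\[
\cT_n^m=\cT_n-\sum_{0\leq i<m+1/2}\Lambda_{n,i}.
\]

\begin{lm}\label{half}
The operator $\cT_n^m$ maps $\Sigma^{-m}$ into $\Sigma^{-m-n/2}$.
\end{lm}

\begin{proof}
This is clear for even $n$. For odd $n$, let $\psi=\chi t^{-3/2}H$ and $i_0=\lceil m+\frac12\rceil$. It suffices to prove that
\[
E[\psi]:=\cD^{-1/2}\psi-\sum_{i<i_0}\frac{(-1)^i}{i!}\cK^{(i)}(t)\int_1^\infty s^i\psi(s)\,ds\in\Sigma^{-m-1}.
\]
To estimate $\partial^\beta E[\psi]$ at a time $t_0\geq4$, write $\psi=\psi_1+\psi_2$ with $\psi_2(s)=\chi(4s/t_0)\psi(s)$.

The function $\psi_2$ is supported in $s\geq t_0/4$. So $\partial^\beta\cD^{-1/2}\psi_2=\cD^{-1/2}\partial^\beta\psi_2$ is $\tO(t_0^{-m-1-[\beta]})$. The same bound holds for each term of the sum, since $\int s^i|\psi_2|\,ds=\tO(t_0^{i-m-1/2})$ for $i<i_0$.

The function $\psi_1$ is supported in $s\leq t_0/2$, so we let $\partial^\beta$ act on the kernel. Taylor's formula for $\partial^\beta\cK(t_0-s)$ in $s$ gives
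\[
|\partial^\beta E[\psi_1](t_0)|\leq Ct_0^{-1/2-i_0-[\beta]}\int_1^{t_0}s^{i_0}\|\psi(s)\|_\infty\,ds=\tO\big(t_0^{-m-1-[\beta]}\big),
\]
because $i_0-m-\frac32\geq-1$.
\end{proof}

\subsection{The relation between the moments}

\begin{prop}\label{closed}
There are $\kappa_j\in\cH_j$, with $\kappa_0=P_tb$, such that for every $k\geq0$
\begin{equation}\label{eff}
A-\sum_{j\leq k/2}\kappa_j-\sum_{n=1}^k\cT_n^0\varphi_n\in\Sigma^{-(k+1)/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $G_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$. Fix a large integer $K$ and let $t\geq4$. By Duhamel's formula, $v=v^I-v^{II}$. Here $v^I$ is generated by the datum $v(0,\cdot)$ and the source $-(1-\chi)F$, and
\[
v^{II}(t,x,\cdot)=\int_\RR V[\chi F(\cdot,x',\cdot)](t,|x'-x|)\,dx',\qquad V[\psi](t,r)=\int_0^tG_{t-s}(r)P_{t-s}\psi(s)\,ds .
\]
We will expand both parts at a point $x=-\xi$ where $v$ is negligible, namely for
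\[
\xi\in[\xi_0,2\xi_0],\qquad\xi_0=8K\ln t .
\]

\emph{Step 1: the early part.} The datum and the source of $v^I$ live in $s\leq2$. By Lemma \ref{apriori}, all their moments in $x$ are bounded uniformly in $y$. Thus $|\partial_x^{2K}v^I|\leq Ct^{-K}$, and
\[
v^I(t,-\xi,y)=\Pi^I(\xi)+\tO(t^{-K}),
\]
where $\Pi^I$ is the Taylor polynomial of degree $2K-1$ at $\xi=0$.

The quantity $2t^{3/2}\partial_xv^I(t,0,\cdot)$ is obtained by integrating the datum and the source, at $(s,x')$, against
\[
\frac{x'}{2\sqrt\pi}\,(1-s/t)^{-3/2}e^{-x'^2/4(t-s)}P_{t-s}.
\]
Expand the scalar factor in powers of $1/t$, and $P_{t-s}$ in powers of $s\Delta$. This gives $\kappa_j^I\in\cH_j$, independent of $K$, such that
\begin{equation}\label{early}
2t^{3/2}\partial_xv^I(t,0,\cdot)=\sum_{j<K}\kappa_j^I+O(t^{-K}).
\end{equation}
The first term is
\[
\kappa^I_0=\frac1{2\sqrt\pi}P_t\Big(\int_\RR xv(0,x,\cdot)\,dx-\int_0^2(1-\chi)s^{-3/2}\varphi_1\,ds\Big).
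\]

\emph{Step 2: the late part.} Let $\psi=\chi F(\cdot,x',\cdot)$. By \eqref{Fbound}, $|\cD^j\psi(s)|\leq Ms^{-j}$ for $j\leq K$, with $M=Ce^{-|x'|/2}$. For $r>0$ we have $\partial_r^2V[\psi]=V[\cD\psi]$. Also $V[\psi](t,0)=\frac12\cD^{-1/2}\psi$, and the jump relation for the single layer potential gives $\partial_rV[\psi](t,0^+)=-\frac12\psi$. Therefore
\[
\partial_r^nV[\psi](t,0^+)=\frac{(-1)^n}2\,\cD^{(n-1)/2}\psi\qquad\text{for all }n\geq0 .
\]
For $n<2K$ these quantities are bounded by $CM\sqrt t$, and so is $V[\psi]$.

Next, $|\partial_r^{2K}V[\psi]|\leq CMt^{1/2-K}$ for all $r>0$. To see this, split $\psi$ as in Lemma \ref{half}. For $\psi_1$, use $|\partial_r^{2K}G_{t-s}|\leq Ct^{-1/2-K}$. For $\psi_2$, use $\partial_r^{2K}V[\psi_2]=V[\cD^K\psi_2]$.

For $x'>-\xi$, apply Taylor's formula in $r=x'+\xi$. The points $x'<-\xi$ contribute $O(\sqrt t\,e^{-\xi/4})$, both to $v^{II}$ and to the integral of the Taylor polynomial. We obtain $v^{II}(t,-\xi,y)=\Pi^{II}(\xi)+\tO(t^{1/2-K})$, with
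\[
\Pi^{II}(\xi)=\sum_{n<2K}\frac{(-1)^n}{2\,n!}\,\cD^{(n-1)/2}\int_\RR(x'+\xi)^n\chi F\,dx' .
\]

\emph{Step 3: conclusion.} We have $0\leq v(t,-\xi,y)\leq e^{-\xi}$. So the polynomial $\Pi^I-\Pi^{II}$, whose degree is less than $2K$, is $\tO(t^{1/2-K})$ on $[\xi_0,2\xi_0]$. Rescale by $\xi_0$ and use the equivalence of norms on polynomials of bounded degree. We find that its derivative at $\xi=0$ obeys the same bound. Multiplied by $2t^{3/2}$, this reads
\[
A-\sum_{n=1}^{2K-2}\cT_n\varphi_n-2t^{3/2}\partial_xv^I(t,0,\cdot)=\tO(t^{2-K}).
\]
Set $\kappa_j=\kappa_j^I+\Lambda_{2j+1,0}\varphi_{2j+1}\in\cH_j$. By \eqref{b}, $\kappa_0=P_tb$. Using \eqref{early}, we get
\[
A-\sum_{j<K-1}\kappa_j-\sum_{n=1}^{2K-2}\cT^0_n\varphi_n=\tO(t^{2-K}).
\]
The left-hand side belongs to $\Sigma^0$, hence to $\Sigma^{1-K/2}$ by (b). Take $K\geq k+3$. The terms with $j>k/2$ or $n>k$ belong to $\Sigma^{-(k+1)/2}$ by Lemma \ref{half}, and \eqref{eff} follows.
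\end{proof}

Together, \eqref{moments} and \eqref{eff} form a closed equation for $A$, valid to any order.

\section{General large time asymptotics, proof of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

\subsection{The expansion to all orders}

For $k=0$, \eqref{eff} gives $A-P_tb\in\Sigma^{-1/2}$. Since $A\geq C^{-1}$, the function $A_0=P_{t+T}b$ is admissible for $T$ large. It has the expansion $\sum_jT^j\Delta^jP_tb/j!$, whose $j$-th term lies in $\cH_j$. After modifying the $\kappa_j$ with $j\geq1$, we may therefore assume in this subsection that \eqref{eff} holds with $\kappa_0=A_0$.

Let $H_{n,j}$ be the coefficient of $\lambda^j$ in the formal Taylor expansion of
\[
\sum_{l\geq0}\lambda^{2l}M_{n,l}\big[A_0+\lambda A_1+\lambda^2A_2+\cdots\big].
\]
It involves only $A_0,\dots,A_j$. Define
\begin{equation}\label{Nk}
N_k[A_0,\dots,A_{k-1}]=\sum_{n=1}^k\cT_n^{(k-n)/2}H_{n,k-n}.
\end{equation}

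We construct the $A_k$ by induction. Assume that, for all $j<k$, we have $A_j\in\Sigma^{-j/2}$ and $A-\sum_{i\leq j}A_i\in\Sigma^{-(j+1)/2}$. Set $R_{n,j}=\varphi_n-\sum_{i<j}H_{n,i}$. Both $A$ and $A_0$ lie between two positive constants. So Taylor's formula and \eqref{moments} give, for $j<k$,
\[
H_{n,j}\in\Sigma^{-j/2},\qquad R_{n,j+1}\in\Sigma^{-(j+1)/2}.
\]
It follows that
\[
\cT_n^{j/2}R_{n,j}=\cT_n^{j/2}H_{n,j}+\mu_{n,j}+\cT_n^{(j+1)/2}R_{n,j+1},\qquad \mu_{n,j}:=\big(\cT_n^{j/2}-\cT_n^{(j+1)/2}\big)R_{n,j+1}.
\]
If $n$ and $j$ are both odd, $\mu_{n,j}=\Lambda_{n,(j+1)/2}R_{n,j+1}\in\cH_{(n+j)/2}$. Otherwise $\mu_{n,j}=0$. Summing over $0\leq j\leq k-n$ and using Lemma \ref{half}, we get
\[
\cT_n^0\varphi_n-\sum_{j=0}^{k-n}\big(\cT_n^{j/2}H_{n,j}+\mu_{n,j}\big)\in\Sigma^{-(k+1)/2}.
\]
We now define, with $\kappa_{k/2}=0$ for odd $k$,
\[
A_k=N_k[A_0,\dots,A_{k-1}]+\kappa_{k/2}+\sum_{n=1}^k\mu_{n,k-n}\in\Sigma^{-k/2}.
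\]
The difference $A_k-N_k$ vanishes for odd $k$, and lies in $\cH_{k/2}$ for even $k$. The earlier terms were defined by the same formula, so \eqref{eff} gives $A-\sum_{i\leq k}A_i\in\Sigma^{-(k+1)/2}$. This proves Theorem \ref{thm2}(2).\qed

\subsection{The term of order $t^{-1/2}$}

For $\psi$ vanishing for $s\leq1$, set
\[
\cC\psi(t)=\frac2{\sqrt\pi}\int_0^t\sqrt{s(1-s/t)}\;P_{t-s}\psi(s)\,ds .
\]
Differentiating, we find
\begin{equation}\label{DC}
\cD\cC\psi(t)=\frac1{\sqrt\pi\,t^{3/2}}\int_0^t\frac{s^{3/2}}{\sqrt{t-s}}\,P_{t-s}\psi(s)\,ds .
\end{equation}

\begin{lm}\label{kernel}
For $H\in\Sigma^0$ we have $\cT_1H=\cC[\cD^2(\chi H)]$.
\end{lm}

\begin{proof}
Let $\psi=\cD^2(\chi H)$, so that $\chi H(t)=\int_0^t(t-s)P_{t-s}\psi(s)\,ds$. By Fubini's theorem,
\[
\cD^{-1/2}(\chi t^{-3/2}H)(t)=\int_0^t\Omega(s/t)P_{t-s}\psi(s)\,ds,\qquad\Omega(s/t)=\frac1{\sqrt\pi}\int_s^t\frac{r-s}{r^{3/2}\sqrt{t-r}}\,dr .
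\]
Explicitly, $\Omega(\theta)=\frac2{\sqrt\pi}\big(\arccos\sqrt\theta-\sqrt{\theta(1-\theta)}\big)$. Hence $\Omega(1)=0$ and
\[
t^{3/2}\partial_t[\Omega(s/t)]=\frac2{\sqrt\pi}\sqrt{s(1-s/t)} .
\]
It remains to apply $t^{3/2}\cD$.
\end{proof}

Set $q_A=A|\nabla^2\ln A|^2=O(t^{-2})$ and
\begin{equation}\label{Aflat}
A^\flat=\Big(1+\frac{3\sqrt\pi}{\sqrt t}\Big)A-2\,\cC[\chi q_A].
\end{equation}

\begin{prop}\label{flat}
We have $\cD A^\flat=\tO(t^{-2})$.
\end{prop}

\begin{proof}
Let $H=M_{1,0}[A]=A(\ln A-\frac32\ln t+\bar\zeta)$. By \eqref{moments}, $\varphi_1-H\in\Sigma^{-1}$. Since $\cT_1^0=\cT_1^{1/2}$, Lemma \ref{half} gives $\cT_1^0(\varphi_1-H)\in\Sigma^{-1}$. Apply $\cD$ to \eqref{eff} with $k=1$. As $\cD$ annihilates $\cH_0$, Lemma \ref{kernel} yields
\[
\cD A=\cD\cC[\cD^2(\chi H)]+\tO(t^{-2}).
\]
A positive solution $h$ of the heat equation satisfies the classical identities (see \cite{BE})
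\[
\cD(h\ln h)=-\frac{|\nabla h|^2}h,\qquad\cD\,\frac{|\nabla h|^2}h=-2h\,|\nabla^2\ln h|^2 .
\]
It also satisfies $\cD^2(h\ln t)=-h/t^2$. We use this with $h=A_0$. Since $A-A_0\in\Sigma^{-1/2}$, we obtain
\[
\cD^2(\chi H)=\chi\Big(\frac{3A_0}{2t^2}+2q_A\Big)+\tO(t^{-5/2}).
\]
By \eqref{DC}, the remainder contributes $\tO(t^{-2})$ to $\cD A$. Since $P_{t-s}A_0(s)=A_0(t)$, the first term contributes
\[
\frac{3A_0(t)}{2\sqrt\pi\,t^{3/2}}\int_0^t\frac{\chi(s)\,ds}{\sqrt{s(t-s)}}=\frac{3\sqrt\pi}{2t^{3/2}}A_0(t)+O(t^{-2}).
\]
This cancels with $\cD(3\sqrt\pi\,t^{-1/2}A)=-\frac{3\sqrt\pi}2t^{-3/2}A_0+\tO(t^{-2})$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}\label{s53}

Define the bounded functions
\begin{equation}\label{frak}
\fb=A^\flat(1)+\int_1^\infty\cD A^\flat(s)\,ds,\qquad\fa=\fb+\frac4{\sqrt\pi}\int_1^\infty\sqrt s\,\chi q_A(s)\,ds .
\end{equation}
By Duhamel's formula, (a) and Proposition \ref{flat},
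\begin{equation}\label{Ab}
A^\flat(t)-P_t\fb=(P_{t-1}-P_t)A^\flat(1)+\int_1^t(P_{t-s}-P_t)\cD A^\flat\,ds-P_t\int_t^\infty\cD A^\flat\,ds=\tO(1/t).
\end{equation}
In other words,
\begin{equation}\label{almost}
\Big(1+\frac{3\sqrt\pi}{\sqrt t}\Big)A=P_t\fa+\frac4{\sqrt\pi}\int_0^\infty\sqrt s\,\Big(\sqrt{(1-s/t)_+}\,P_{t-s}-P_t\Big)\chi q_A(s)\,ds+\tO(1/t).
\end{equation}
The integral is $O(t^{-1/2})$, so $A=P_t\fa+O(t^{-1/2})$.

Let $a$ be \emph{any} admissible function with $a-P_t\fa=O(1/t)$. For example, $a=P_{t+T}\fa$ will do for $T$ large. By (a), $a-P_tb\in\Sigma^{-1/2}$, and hence $A-a\in\Sigma^{-1/2}$. So $\chi q_A-q_a$ is $\tO(s^{-5/2})$ for $s\geq1$, and it is $O(s^{-2})$ for $s\leq1$. Replacing $\chi q_A$ by $q_a$ in \eqref{almost} thus costs $\tO(1/t)$, and we get
\begin{equation}\label{Aexp}
A=\Big(1-\frac{3\sqrt\pi}{\sqrt t}\Big)a+c_a+\tO(1/t).
\end{equation}
Take logarithms and use $u=U(x-\sigma)+O(1/t)$, from Proposition \ref{inner}. This proves \eqref{main} and \eqref{main0}.

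It remains to show that the rate is optimal. By \eqref{ca}, for some $c>0$,
\begin{equation}\label{pos}
\begin{split}
c_a(2t)-P_tc_a(t)&=\frac4{\sqrt\pi}\int_0^{2t}\sqrt s\,\Big(\sqrt{1-s/2t}-\sqrt{(1-s/t)_+}\Big)P_{2t-s}q_a(s)\,ds\\
&\geq c\sqrt t\int_{t/2}^tP_{2t-s}q_a(s)\,ds\ \geq\ 0 .
\end{split}
\end{equation}
With \eqref{Aexp}, this gives
\[
A(2t)-P_tA(t)\geq3\sqrt\pi\,(1-2^{-1/2})\,t^{-1/2}\inf a+\tO(1/t).
\]
Suppose that \eqref{main0} held with an admissible function $h$ and a remainder $o(t^{-1/2})$. Evaluating at the front, we would get $A-h=o(t^{-1/2})$. Then $A(2t)-P_tA(t)=o(t^{-1/2})$, a contradiction.\qed

\section{Convergence, nonconvergence and examples}\label{s6}

\subsection{Prescribing the solution of the heat equation}

We prove Theorem \ref{thm3}. Let $a=P_ta_0$, $m=\inf a_0>0$ and $M=\sup a_0$. For $0<\e\leq1$, let $\mathcal B_\e$ be the set of $\e$-Lipschitz functions $\theta:\RR^d\to[m/2,M+m/2]$. It is convex, and compact for locally uniform convergence.

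Let $a_*>0$ be the constant $\fa$ associated by \eqref{frak} with the datum $\one_{x<0}$. For $\theta\in\mathcal B_1$, let $\fa[\theta]$ be the function associated with the datum $\one_{x<\ln(\theta(y)/a_*)}$. These data satisfy \eqref{H1} and \eqref{H2} with the same constants. The map $\theta\mapsto\fa[\theta]$ has three properties.
\begin{itemize}
\item It commutes with translations in $y$.
\item If $\theta$ is constant, $\fa[\theta]=\theta$. Indeed, translating the datum by $\gamma$ in $x$ multiplies $A$ by $e^\gamma$.
\item If $\theta_n\to\theta$ locally uniformly, then $\fa[\theta_n]\to\fa[\theta]$ pointwise and boundedly. Indeed, the solutions converge in $C^\infty_{loc}$ for $t>0$, and so do the functions $A$, by \eqref{Fbound}. Dominated convergence applies in \eqref{DC} and \eqref{frak}, because the bounds on $q_A$ and $\cD A^\flat$ are uniform.
\end{itemize}
It follows that, for some $\e$, $\|\fa[\theta]-\theta\|_\infty\leq m/2$ for all $\theta\in\mathcal B_\e$. Otherwise, after a translation, there would be $\theta_n\in\mathcal B_{1/n}$ with $|\fa[\theta_n](0)-\theta_n(0)|>m/2$. A subsequence would converge to a constant, contradicting the last two properties.

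Fix such an $\e$. For $T$ large, the map $\theta\mapsto P_T(a_0+\theta-\fa[\theta])$ sends $\mathcal B_\e$ into itself, and it is continuous. By the Schauder--Tychonoff theorem it has a fixed point $\theta$, which is smooth. For this $\theta$,
\[
P_{t+T}(\fa[\theta]-a_0)=(P_{t+T}-P_t)\theta=O(1/t).
\]
Thus $a-P_t\fa[\theta]=O(1/t)$. By Section \ref{s53}, \eqref{main} holds with this $a$, for $\gamma=\ln(\theta/a_*)$.\qed

\subsection{The criterion for convergence}

We know that $A=P_tb+o(1)$ uniformly, and that $A\geq C^{-1}$. The theorem of Repnikov and Eidelman \cite{RE} states that, for a bounded continuous $b$, $P_tb(y)\to\ell$ if and only if the means of $b$ over $B_R(y)$ tend to $\ell$. It extends to $b\in L^\infty$, since the means of $b$ and $P_1b$ differ by $O(1/R)$. This proves the pointwise part of Theorem \ref{thm4}(1). The limit $\ell$ does not depend on $y$, because $b$ is bounded.

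If the means converge uniformly in $y$, so does $P_tb$. Indeed, the Gaussian kernel is an average of normalised indicators of balls. Conversely, assume that $P_tb\to\ell$ uniformly, and take any $y_n$ and $R_n\to+\infty$. Every weak-$*$ limit of $b(y_n+R_n\,\cdot)$ has a heat evolution identically equal to $\ell$, so it equals $\ell$. Hence the means over $B_{R_n}(y_n)$ tend to $\ell$.\qed

\subsection{Validity of the Ebert--van Saarloos law}

Since $A-a\in\Sigma^{-1/2}$, the condition in Theorem \ref{thm4}(2) is equivalent to $\sqrt t\,\|\nabla a(t)\|_\infty\to0$. If it holds, then $\nabla^2a(t)=\nabla P_{t/2}\nabla a(t/2)=o(1/t)$, and so $q_a=o(t^{-2})$. Dominated convergence in \eqref{ca} gives $c_a=o(t^{-1/2})$. By \eqref{Aexp}, the law holds with $h=a$.

Conversely, assume that the law holds. By \eqref{Aexp}, $c_a=h-a+o(t^{-1/2})$. So the left-hand side of \eqref{pos} is $o(t^{-1/2})$. Take any $y_n$ and $t_n\to+\infty$. A subsequence of $a_n(s,y)=a(t_ns,y_n+\sqrt{t_n}\,y)$ converges in $C^\infty_{loc}$, for $s>0$, to a function $a_\infty$ lying between two positive constants. By \eqref{pos},
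\[
\int_{1/2}^1\big(P_{2-s}q_{a_n}(s)\big)(0)\,ds\longrightarrow0 .
\]
Thus $\nabla^2\ln a_\infty(1,\cdot)=0$. The function $\ln a_\infty(1,\cdot)$ is affine and bounded, hence constant. Therefore $\sqrt{t_n}\,\nabla a(t_n,y_n)\to0$.\qed

\subsection{Initial data with two different limits}

We prove Theorem \ref{thm4}(3). A superscript $\pm$ will refer to the solutions issued from $u_0^\pm$. For them, $q_A=0$ and $\fb=a_\pm$. We say that a function of $(t,y)$ is \emph{localised} if it is $O(t^Ce^{-cy^2/t})$ for $t\geq1$, with some $C,c>0$. A localised function that is $\tO(t^{-m})$ has an $L^1(dy)$ norm that is $\tO(t^{1/2-m})$.

Since $g$ is increasing, $|v-v^\pm|$ is a subsolution of the heat equation. Hence
\[
\int_\RR|v-v^\pm|\,dx\leq Ce^{-y^2/8t}\qquad\text{for }\pm y\geq0,\ t\geq1 .
\]
So $A-A^\pm$ is localised on $\{\pm y\geq0\}$. By interpolation, so are its derivatives. Consequently $q_A$ is localised. By \eqref{DC}, $\cD(A^\flat-A^{\pm\flat})$ is also localised on $\{\pm y\geq0\}$, and Proposition \ref{flat} shows that its $L^1$ norm there is $\tO(t^{-3/2})$.

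By \eqref{frak}, we then have $\fb-a_\pm\in L^1(\RR_\pm)$. Therefore $P_t\fb=h+O(t^{-1/2})$, where $h(t,y)=\omega(y/\sqrt t)$. Now \eqref{Aflat} and \eqref{Ab} give
\[
A=h+2\,\cC[\chi q_A]+O(t^{-1/2}).
\]
In dimension $d=1$,
\[
\cC\psi(t,y)=\frac1{\pi\sqrt t}\int_0^t\sqrt s\int_\RR e^{-(y-y')^2/4(t-s)}\psi(s,y')\,dy'\,ds .
\]
Since $\|q_A(s)\|_{L^1}=\tO(s^{-3/2})$, we first get $A-h=\tO(t^{-1/2})$. As before, (a) improves this to $A-h\in\Sigma^{-1/2}$. Then $q_A-q_h$ is localised and $\tO(s^{-5/2})$, so its $L^1$ norm is $\tO(s^{-2})$. Hence $\cC[\chi(q_A-q_h)]=O(t^{-1/2})$.

Finally, $q_h(s,y)=s^{-2}q(y/\sqrt s)$ with $q=\omega|(\ln\omega)''|^2$. Thus
\[
2\,\cC[\chi q_h](t,y)=\frac2{\pi\sqrt t}\int_1^t\frac{\chi(s)}s\int_\RR q(\eta)\,e^{-(y-\sqrt s\,\eta)^2/4(t-s)}\,d\eta\,ds .
\]
The times $s\geq t/2$ contribute $O(t^{-1/2})$. For $s\leq t/2$, the exponential equals $e^{-y^2/4t}+O\big((1+|\eta|)\sqrt{s/t}\,\big)$. We conclude that
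\[
A=\omega\Big(\frac y{\sqrt t}\Big)+\frac{2J}\pi\,\frac{\ln t}{\sqrt t}\,e^{-y^2/4t}+O(t^{-1/2}),
\]
and the result follows by taking logarithms.\qed

\end{document}
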